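\documentclass{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}
\newenvironment{proof}{\noindent{\it proof:}}{\qed\par}
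\newenvironment{proofof}[1]{\noindent{\it proof of #1:}}{\qed\par}

\title{Orlik-Solomon algebras determine\\ well connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-isomorphic matroids can have isomorphic Orlik-Solomon ($OS$) algebras. Eschenbrenner and Falk built such pairs from direct sums and parallel connections, and conjectured that connectivity should allow the matroid of an arrangement to be recovered from the homotopy type of its complement.

We prove a reconstruction theorem of this kind in every rank. Call a matroid well connected if no point or line separates it, in a sense made precise below. The integral $OS$ algebra of a well connected matroid determines it among all simple matroids, and hence so does the homotopy type of the complement of any complex realization. Over a field of characteristic zero the only exception is that a finite projective plane shares its algebra with the dual plane. In degree one, every isomorphism is essentially a relabeling followed by a Cremona map, or a projective duality. For arbitrary simple matroids we show that an isomorphism of $OS$ algebras in characteristic zero can always be replaced by one from a finite list of rational matrices.
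\end{abstract}

\section{Introduction}

The Orlik-Solomon ($OS$) algebra $A(M)$ of a simple matroid $M$ on a set $E$ is a graded algebra with a generator $e_a$ for each point $a$ and a relation for each circuit. If $M$ comes from a central arrangement of complex hyperplanes, then $A(M)$ is the cohomology ring of the complement \cite{OS}. The main problem about these algebras, as formulated in \cite{F01}, is to decide how much of $M$ they remember.

Eschenbrenner and Falk \cite{EF} showed that a direct sum and a parallel connection with an added isthmus have the same $OS$ algebra, and that suitable realizations have diffeomorphic complements. They conjectured that the homotopy type of the complement determines a connected matroid. A stronger hypothesis is needed, because the rank three examples of \cite{F93} are connected; amended problems appear in \cite{F01} and \cite[Problem 1.5]{FR}.

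The positive results that we know of concern rank three. There the homeomorphism type of the complement determines the matroid \cite{JY}, and the algebra determines the Tutte polynomial \cite{LWL}. Particular matroids of rank three have been shown to be ``homologically rigid'' by computing their resonance components \cite{ACCM,Ma}. The purpose of this paper is to recover the matroid from the algebra alone, in any rank, under a connectivity hypothesis. The model is Whitney's theorem that a $3$-connected graph is determined by its matroid \cite{Wh}.

A {\em line} is a flat of rank two, and it is {\em long} if it has at least three points. A family of sets {\em connects} a set $X$ if, for each partition of $X$ into two nonempty parts, some member of the family meets both parts.

\begin{definition}
A simple matroid $M$ of rank at least three is {\em well connected} if the following hold.
\begin{itemize}
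\item[(W1)] For each point $a$, the set $E-a$ is connected by the circuits whose closure does not contain $a$.
\item[(W2)] For each line $L$ and each $a\in L$, the set $E-L$ is connected by the long lines together with the circuits of $M/a$ whose closure is disjoint from $L$.
\end{itemize}
\end{definition}

Condition (W2) holds whenever all the simplified contractions $\si(M/a)$ satisfy (W1). Examples include the Dowling geometries, the matroids in which every line is long, and the vertically $4$-connected binary matroids of rank at least four. The matroids of \cite{EF,F93} violate (W1), and Example \ref{twist} shows that (W2) cannot be omitted either.

Unless otherwise stated, coefficients lie in a field $\K$ of characteristic zero, and isomorphisms are graded. Our main theorem makes no assumption on the second matroid.

\begin{theorem}\label{main}
Let $M$ be well connected and let $M'$ be any simple matroid.
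\begin{enumerate}
\item $A(M')\cong A(M)$ if and only if either $M'\cong M$, or $M$ is a finite projective plane and $M'$ is the dual plane.
\item The $OS$ algebras of $M$ and $M'$ over $\Z$ are isomorphic if and only if $M'\cong M$.
\end{enumerate}
\end{theorem}

This proves the conjecture of \cite{EF} with ``well connected'' in place of ``connected.''

\begin{corollary}\label{homotopy}
Let $\mathcal A$ be a central complex arrangement whose matroid is well connected. Every central arrangement whose complement is homotopy equivalent to that of $\mathcal A$ has the same matroid, up to isomorphism.
\end{corollary}

We can also say what the isomorphisms are. Let $V\subset A^1(M)$ be the span of the differences $e_a-e_b$, and define $V'$ likewise for $M'$. Suppose $D\subseteq E$, and that each $g\in D$ is given two points $g^+,g^-\in E-D$ such that $\{g,g^+,g^-\}$ is a circuit. We call
\begin{equation}\label{sigma}
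\sigma(e_g)=e_{g^+}+e_{g^-}-e_g\quad(g\in D),\qquad \sigma(e_a)=e_a\quad(a\notin D)
\end{equation}
a {\em Cremona map}. The case $D=\emptyset$ is allowed. Next, let $\Pi$ be a finite projective space of dimension at least two. Each point $p$ of the dual space $\Pi^*$ is a hyperplane $H_p$ of $\Pi$, and we put $\delta(e_p)=\sum_{a\in H_p}e_a$.

\begin{theorem}\label{isos}
Let $M$ be well connected, let $M'$ be simple, and let $\phi:A(M')\to A(M)$ be an isomorphism. Then $\phi(V')=V$, and up to a scalar the restriction of $\phi$ to $V'$ is one of the following:
\begin{enumerate}
\item a matroid isomorphism $M'\to M$ followed by a Cremona map;
\item the map $\delta$, where $M$ and $M'$ are the truncations (possibly trivial) of $\Pi$ and $\Pi^*$ to the same rank.
\end{enumerate}
\end{theorem}

When $E-D$ is a basis, $-\sigma$ is the transpose of a Cremona map in the sense of Shaw and Werner \cite{SW}. They determined the automorphisms of the Bergman fan in rank three and for modularly complemented matroids. The fan determines the algebra, but an algebra isomorphism has no reason to respect the fan, or even to be defined over $\Q$. Our first step addresses this for all matroids.

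\begin{theorem}\label{finite}
For each $n$ there is a finite list of rational matrices with the following property. If two simple matroids on $n$ points have isomorphic $OS$ algebras over some field of characteristic zero, then a matrix from the list defines an isomorphism over $\Q$.
\end{theorem}

The argument runs as follows. An isomorphism lets us read the coordinate function of a point $a$ of $M$ as a function on the points of $M'$. In Section 3 we square this function and find that it takes only two values. This gives Theorem \ref{finite}. In Section 4 we use (W2) to single out one of the two level sets, $Q_a$, and we find how the sets $Q_a$ overlap as $a$ runs along a line. Only two patterns occur, and in Section 5 they lead to the two cases of Theorem \ref{isos}. The last section contains the proof of Theorem \ref{main}, examples, and a conjecture for the matroids that it does not cover.

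\section{The ideal and its residues}

For background see \cite{Ox} and \cite{OT}. Let $M$ be a loopless matroid on $E$, and let $\La(E)$ be the exterior algebra on the $e_a$. For a function $x:E\to\K$, let $\iota_x$ be the antiderivation with $\iota_xe_a=x(a)$, and put $\partial=\iota_1$. For $X\subseteq E$ let $e_X$ be the product of the $e_a$, $a\in X$, in some order. Put $\omega_X=\partial e_X$, and let $V_X$ be the span of the $e_a-e_b$ with $a,b\in X$. If $X\ne\emptyset$, then $\omega_X$ spans the top exterior power of $V_X$. We have $V=V_E$ and $\ker\partial=\La V$.

The $OS$ ideal $I(M)$ is spanned by the $e_X$ and $\omega_X$ with $X$ dependent, and $A(M)=\La(E)/I(M)$. We use two standard facts: $I(M)\cap\La(X)=I(M|X)$, and $\omega_X\notin I(M)$ if $X$ is independent and nonempty. Put
$$J=J(M)=I(M)\cap\La V,\qquad \Ab(M)=\La V/J.$$
Every $\alpha\in J$ equals $\partial(e_a\alpha)$, so $J$ is spanned by the $\omega_X$ with $X$ dependent. It generates $I(M)$, and it is itself generated by the spaces $\La^{\rk F}V_F$, with $F$ a connected flat.

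Now let $M$ be simple, and write $ab$ for the line through $a$ and $b$. The dual space $N=V^*$ consists of the functions on $E$ modulo constants. Let $x_a\in N$ be the indicator function of $a$, and put $x_X=\sum_{a\in X}x_a$. The only linear relation among the $x_a$ is $x_E=0$. Since $\iota_{x_a}\omega_X=\pm\omega_{X-a}$ for $a\in X$, we have
\begin{equation}\label{residue}
\iota_{x_a}J(M)=J(M/a).
\end{equation}

\begin{lemma}\label{test}
Let $C$ be a circuit with $a\notin\cl C$, and let $z\in N$. If $\iota_z\omega_C\in J(M/a)$, then $z$ is constant on $C$.
\end{lemma}

\begin{proof}
$C$ is a circuit of $M/a$, so $J(M/a)\cap\La V_C=\K\omega_C$. The element $\iota_z\omega_C$ has smaller degree than $\omega_C$, so it is zero. Hence $z$ vanishes on $V_C$.
\end{proof}

In degree two, $\La^2(E)=\bigoplus_L\La^2(L)$ and $J^2=\bigoplus_L\La^2V_L$, the sums being over all lines. Say that $x,z\in N$ {\em commute} if $\iota_x\iota_zJ^2=0$. Equivalently, $1,x,z$ are linearly dependent on every line. The use of commuting pairs to recognize divisors goes back to the work of Bogomolov and Tschinkel on function fields \cite{BT}. For the indicator function $\one_Q$ of a set $Q$, the condition reads:
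\begin{equation}\label{commute}
\begin{array}{l}
\text{$z$ commutes with $\one_Q$ if and only if $z$ is constant on $L\cap Q$}\\
\text{and on $L-Q$, for every line $L$ for which both are nonempty.}
\end{array}
\end{equation}
In particular the space $Z(x_a)$ of elements commuting with $x_a$ is spanned by $x_a$ and the $x_L$ with $a\in L$. It is the annihilator of $J^1(M/a)$.

We also need the structure of resonance in degree one, which is due to Libgober and Yuzvinsky \cite{LY}. We include their argument in the form required here. For $w\in V$ and $X\subseteq E$, write $w(X)$ for the sum of the coordinates of $w$ in $X$.

\begin{lemma}\label{nets}
Let $W\subseteq V$ satisfy $\dim W\geq2$ and $\La^2W\subseteq J$. Let $S$ be the union of the supports of its vectors. Call $L$ a {\em base line} of $W$ if the restriction $W\to\K^L$ has rank at least two. Then $S$ is partitioned into $m>\dim W$ {\em blocks}, and:
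\begin{enumerate}
\item on each block, all vectors of $W$ are multiples of one positive rational vector;
\item points in different blocks span a base line, and every base line meets every block;
\item a line $L$ meeting $S$ is a base line if and only if $x_L$ vanishes on $W$, and then $W\to\K^L$ is injective;
\item if $a\in S\cap L$ and no line through $a$ other than $L$ is a base line, then $S\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is a base line, then $0\ne\La^2(W|_L)\subseteq\La^2V_L$, so $w(L)=0$ for all $w\in W$. Join two points of $S$ when they do not span a base line, and let the blocks be the components of this graph. The coordinates in one block are proportional on $W$, so there are at least two blocks.

Consider the real quadratic form $\Phi(u)=\sum_Lu(L)^2-u(S)^2$ on $\mathbb R^S$, the sum being over the base lines. Its matrix is integral and block diagonal, with nonpositive entries off the diagonal, and it annihilates $W$. So each diagonal block is singular. By the Perron-Frobenius theorem, the least eigenvalue $\theta_j\le0$ of the $j$th block is simple and has a positive eigenvector $u_j$. Normalize it by $u_j(S)=1$. For $i\ne j$,
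$$0\le\sum_L\bigl(u_i(L)-u_j(L)\bigr)^2=\Phi(u_i-u_j)=\theta_i|u_i|^2+\theta_j|u_j|^2.$$
Hence all $\theta_j$ vanish, the $u_j$ are rational, and $u_i(L)=u_j(L)$ on every base line. Each $w\in W$ has the form $\sum c_ju_j$ with $\sum c_j=0$. This gives $m>\dim W$, (i) and (ii). A line that meets $S$ and is not a base line meets just one block, and (iii) follows.

In (iv), all blocks but that of $a$ lie in $L$. As $m\geq3$, the only base line is $L$. Every point of $S$ is on a base line, so $S\subseteq L$.
\end{proof}

\section{A normal form}

Let $M$ and $M'$ be simple matroids on $E$ and $E'$, and fix an isomorphism $\Ab(M')\to\Ab(M)$. We use it to identify $V'$ with $V$ and $J(M')$ with $J$. A vector of $V$ now has coordinates on $E$ and on $E'$. An element of $N$ can be read as a function on $E$ or on $E'$, in each case up to a constant. For $X\subseteq E'$ and $p\in E'$, write $V'_X$ and $y_p$ for the analogues of $V_X$ and $x_a$. {\em Products of functions are always taken pointwise on $E'$.}

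\begin{lemma}\label{square}
Let $x$ be a function on $E'$ representing $x_a$. Then $x^2$ vanishes on $V_F$ for every connected flat $F$ of $M$ with $a\notin F$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the derivation of $\La(E')$ with $\Delta e_p=x(p)e_p$. Checking on generators gives
$$\partial\Delta-\Delta\partial=\iota_x,\qquad \iota_x\Delta-\Delta\iota_x=\iota_{x^2}.$$
Let $C\subseteq F$ be a circuit, so that $\iota_x\omega_C=0$. Write $\omega_C=\partial\beta$, where $\beta$ is a combination of monomials $e_X$ with $X$ dependent in $M'$. Then $\Delta\beta$ is another such combination, so $\partial\Delta\beta\in J$. Therefore
$$\iota_{x^2}\omega_C=\iota_x\Delta\partial\beta=\iota_x(\partial\Delta\beta-\iota_x\beta)=\iota_x\partial\Delta\beta\in J(M/a).$$
By Lemma \ref{test}, $x^2$ vanishes on $V_C$. These spaces span $V_F$.
\end{proof}

Let $\R$ be the set of endomorphisms of $V$ whose extension to a derivation of $\La V$ preserves $J$. It is the same for $M$ and $M'$.

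\begin{lemma}\label{der}
An endomorphism $f$ lies in $\R$ if and only if $f(V_F)\subseteq V_F$ for every connected flat $F$. Thus $\R$ is an associative algebra, and its units are automorphisms of $\Ab(M)$.
\end{lemma}

\begin{proof}
The condition is sufficient because the spaces $\La^{\rk F}V_F$ generate $J$. Conversely, let $f\in\R$, let $C\subseteq F$ be a circuit, and let $a\notin F$. Then $\iota_{x_a\circ f}\,\omega_C=\iota_{x_a}f\omega_C\in J(M/a)$. By Lemma \ref{test}, $x_a$ vanishes on $f(V_C)$. Hence $f(V_F)\subseteq\bigcap_{a\notin F}\ker x_a=V_F$.
\end{proof}

Choose subsets $E_1,\dots,E_t$ of $E$, each with at least two points, such that $V=\bigoplus V_{E_i}$ and the projections onto the summands lie in $\R$. Take $t$ as large as possible. For every connected flat $F$ we then have $V_F=\bigoplus V_{F\cap E_i}$. We claim that
\begin{equation}\label{piece}
V_{E_i-a}=\sum_{F\not\ni a}V_{F\cap E_i}\qquad(a\in E_i),
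\end{equation}
the sum being over connected flats. If not, there is a partition $E_i-a=X\sqcup Y$ such that every connected flat meeting both parts contains $a$. Then $E_i$ can be replaced by $X+a$ and $Y+a$, contrary to the choice of $t$.

By (\ref{piece}), an element of $\R$ that preserves $V_{E_i}$ preserves each $V_{E_i-a}$. So each $x_a$, $a\in E_i$, is an eigenvector of its transpose on $V_{E_i}^*$. The only relation among these vectors is that their sum is zero, so the eigenvalues are equal. The element is therefore scalar on $V_{E_i}$, and the projections are primitive idempotents of $\R$. The same arguments show that $M$ satisfies (W1) if and only if $\R=\K$.

\begin{proposition}\label{normal}
After composing the isomorphism with a unit of $\R$, there are subsets $E_i'\subseteq E'$ with $V_{E_i}=V'_{E_i'}$, and each $x_a$ with $a\in E_i$ takes exactly two values on $E_i'$.
\end{proposition}

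\begin{proof}
Choose $E_1',E_2',\dots$ for $M'$ in the same way. In a finite-dimensional algebra, any two complete sets of primitive orthogonal idempotents are conjugate by a unit, up to order. So we may assume $V_{E_i}=V'_{E_i'}$. Let $x$ represent $x_a$ on $E'$. By Lemma \ref{square} and (\ref{piece}), $x^2$ vanishes on $V_{E_i-a}$, so on $V_{E_i}$ it is a multiple of $x$. Thus $x$ satisfies a quadratic equation on $E_i'$, and it is not constant there.
\end{proof}

\begin{proofof}{Theorem \ref{finite}}
If $o$ is an added isthmus, the map $e_a\mapsto e_a-e_o$ identifies $A(M)$ with $\Ab(M\oplus o)$. So it is enough to treat the algebras $\Ab$. In Proposition \ref{normal}, each $x_a$ restricts on $E_i'$ to a multiple of the indicator function of a subset. Given the subsets, the relation $\sum_{a\in E_i}x_a=0$ determines the multipliers as rational numbers, up to a common factor. That factor can be normalized by a unit of $\R$. So the isomorphism is determined by finitely many choices of subsets, and it has a rational matrix. Both ideals are defined over $\Q$.
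\end{proofof}

\begin{corollary}\label{twovalues}
Suppose $M$ satisfies {\rm(W1)} and $|E|\geq3$. Every isomorphism $A(M')\to A(M)$ carries $V'$ onto $V$. Under the resulting identification, each $x_a$ takes exactly two values on $E'$, and each $y_p$ takes exactly two values on $E$.
\end{corollary}

\begin{proof}
If a function $x$ on $E$ satisfies $\iota_xI(M)\subseteq I(M)$, then it is constant on each circuit, as in Lemma \ref{test}. Since (W1) implies that $M$ is connected, $x$ is constant. The constant function on $E'$ has this property for $I(M')$, so $V'$ corresponds to $V$. Now $\R=\K$, and Proposition \ref{normal} applies in both directions with $t=1$.
\end{proof}

\section{The cells of a line}

In this section and the next, $M$ is well connected and an isomorphism $\phi:A(M')\to A(M)$ is fixed. Note that commuting is the same relation for $M$ and $M'$, so (\ref{commute}) may be applied on either ground set.

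\begin{lemma}\label{side}
One of the two level sets of $x_a$ on $E'$ has the property that every element of $Z(x_a)$ is constant on it.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the level sets. Then $V_{E-a}=\ker x_a=V'_P\oplus V'_Q$. Let $f$ be the projection onto $V'_Q$. By (\ref{residue}), $J(M/a)$ is spanned by the elements
$$\iota_{\one_Q}\omega_X=\pm\,\omega_{X\cap P}\,\omega_{X\cap Q},\qquad X\text{ dependent in }M'.$$
These are eigenvectors of the derivation $f$. So $f$ induces an element of the algebra $\R$ of $\si(M/a)$. Its transpose acts on $Z(x_a)/\K x_a$ by $z\mapsto z\one_Q$.

Fix a line $L$ through $a$, and read $z=x_L\one_Q$ as a function on $E$. It lies in $Z(x_a)$, so it is constant on $L_1-a$ for each line $L_1$ through $a$. By Lemma \ref{der} for $\si(M/a)$, it is constant on each circuit of $M/a$ whose closure misses $L$.

Now let $L_2$ be a long line with $a\notin L_2$. Its points lie on distinct lines through $a$, so $Z(x_a)$ restricts onto $V_{L_2}^*$. Also $Z(x_a)=Z_P+Z_Q$, where $Z_P$ and $Z_Q$ are represented by functions supported on $P$ and on $Q$. By (\ref{commute}), every element of $Z_P$ commutes with every element of $Z_Q$, so the two are linearly dependent on $V_{L_2}$. Since $\dim V_{L_2}\geq2$, one of $Z_P,Z_Q$ must vanish on $V_{L_2}$. Hence $z$ agrees on $V_{L_2}$ with $0$ or with $x_L$, and so it is constant on $L_2-L$.

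By (W2), $z$ is constant on $E-L$. Thus each $x_L$ with $a\in L$ is an eigenvector in $Z(x_a)/\K x_a$. These vectors span, and the only relation among them is that their sum is zero. So the idempotent $z\mapsto z\one_Q$ is $0$ or $1$. In the first case $Q$ has the required property, and in the second case $P$ does.
\end{proof}

Let $Q_a$ be such a level set. From now on $x_a$ denotes the actual function
$$x_a=\lambda_a\one_{Q_a}\qquad(\lambda_a\ne0)$$
on $E'$, and $x_X=\sum_{a\in X}x_a$. The function $x_E$ is a constant, which we call $c$. Since $|E|\geq3$, no two $x_a$ are proportional in $N$, so the sets $Q_a$ are distinct.

If $\{a,b\}$ is a line, then $x_a$ and $x_b$ commute, so each of $Q_a,Q_b$ is contained in or disjoint from the other. Therefore
\begin{equation}\label{short}
Q_a\cap Q_b=\emptyset\quad\text{unless the line $ab$ is long.}
\end{equation}
For a long line $L$, put $Q_L=\bigcup_{a\in L}Q_a$.

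\begin{lemma}\label{cells}
Let $L$ be a long line of $M$.
\begin{enumerate}
\item $x_L=\gamma_L\one_{Q_L}$ for some $\gamma_L\ne0$, and $Q_L\ne E'$.
\item $Q_L$ has a partition into $|L|$ {\em cells}, whose indicator functions have the same span as the $x_a$, $a\in L$.
\item The map $w\mapsto(w(X))_X$, with $X$ running over the cells, is an isomorphism of $V_L$ onto the vectors with sum zero.
\item A line of $M'$ that meets two cells lies in $Q_L$ and meets each cell at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a function $z$ commuting with all $x_a$, $a\in L$, is constant on $Q_L$. It is constant on each $Q_a$. For distinct $a,b\in L$, the elements $x_a,x_b$ do not commute, so $1,x_a,x_b$ are independent on some line $L'$ of $M'$. Then $z$ is constant on $L'$, which meets both $Q_a$ and $Q_b$. This proves the assertion. Taking $z=x_L$, which is nonzero in $N$, gives (i).

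Let $Z_L$ be the space of functions on $E'$ that vanish outside $Q_L$ and commute with $x_L$. By (i) and (\ref{commute}) it is closed under products. It contains the $|L|$ independent functions $x_a$, $a\in L$, and we claim that they span it. Let $z\in Z_L$. After subtracting a combination of these $x_a$, we may assume that $z$, read on $E$, is constant on $L$. By (\ref{commute}), it is also constant on $L_1-a$ for every other line $L_1$ through a point $a\in L$. So $z$ commutes with each of these $x_a$, and hence is a multiple of $\one_{Q_L}$, that is, of $x_L$. Thus $Z_L$ is a unital algebra of functions on $Q_L$ of dimension $|L|$. This gives (ii), and (iii) follows because $Z_L/\K x_L=V_L^*$.

Let $L'$ meet two cells. Their indicator functions commute with $\one_{Q_L}$, so $L'\subseteq Q_L$. If $L'$ is long, apply Lemma \ref{nets}(iii) in $M$ to $W=V'_{L'}$. Here $x_L$ vanishes on $W$, and some $x_a$ with $a\in L$ does not. So $W\to\K^L$ is injective, which means that the points of $L'$ lie in distinct cells.
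\end{proof}

Say that a long line $L$ {\em splits} the point $a\in L$ if $Q_a$ contains at least two cells of $L$.

\begin{lemma}\label{span}
Every function supported on $Q_a$ is a combination of $\one_{Q_a}$ and the indicator functions of cells that lie in $Q_a$ and belong to lines splitting $a$.
\end{lemma}

\begin{proof}
The functions $x_b$ and the constants span all functions on $E'$. Multiply them by $\one_{Q_a}$, and apply (\ref{short}) and Lemma \ref{cells}(ii).
\end{proof}

Call a long line $L$ {\em common} if $V_L=V'_{L'}$ for some line $L'$ of $M'$.

\begin{lemma}\label{common}
Let $L$ be a common line and let $a\in L$.
\begin{enumerate}
\item $\gamma_{L_1}=\lambda_a$ for every other long line $L_1$ through $a$.
\item If $L$ splits $a$, then so does some other line.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $L'$ meets both $Q_a$ and its complement, because $x_a$ is nonzero on $V_L$. The function $x_{L_1}-x_a$ vanishes on $V_L$, so it is constant on $L'$. Its value on $Q_a$ is $\gamma_{L_1}-\lambda_a$, and its other values are $0$ or $\gamma_{L_1}$. This proves (i).

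Suppose that $L$ is the only line splitting $a$. By Lemma \ref{span}, the cells of $L$ in $Q_a$ are single points. By Lemma \ref{cells}(iii), $L'$ meets every cell, so $Q_a\subseteq L'$. Fix $v\in Q_a$ and $s\in L'-Q_a$. Let $\mathfrak a$ be the ideal of $\La V$ generated by $V_L$ and $J(M/a)$. We claim that $\iota_{y_v}J\subseteq\mathfrak a$.

The left side is spanned by the $\omega_X$ with $v\notin X$ and $X+v$ dependent in $M'$. If $X$ has two points on $L'$, then $\omega_X$ is divisible by an element of $V_L$. If it has one, we may replace that point by $s$; this keeps $X+v$ dependent and changes $\omega_X$ by a multiple of an element of $V_L$. So we may assume $X\cap Q_a=\emptyset$. Then $\lambda_a\omega_X=\pm\iota_{x_a}\omega_{X+v}\in J(M/a)$, as claimed.

Choose $b\in L-a$. The substitution $e_a\mapsto e_b$ carries $\mathfrak a$ into $J(M/a)$. If $C$ is a circuit of $M$ with $a\notin\cl C$, the substitution fixes $\iota_{y_v}\omega_C$. So $y_v$ is constant on $C$, by Lemma \ref{test}. By (W1), $y_v$ is a multiple of $x_a$ in $N$. Hence $Q_a=\{v\}$, a contradiction.
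\end{proof}

Call a line {\em special} if it splits some point and is not common.

\begin{proposition}\label{special}
Let $L$ be special. Its cells can be labeled $X_b$, $b\in L$, so that $Q_b=Q_L-X_b$. All $\lambda_b$ with $b\in L$ are equal, and $\gamma_L=(|L|-1)\lambda_b$. On $V_L$, the functional $y_p$ is a multiple of $x_b$ if $p\in X_b$, and is zero if $p\notin Q_L$.
\end{proposition}

\begin{proof}
Let $k=|L|$, and let $L$ split $a$. Apply Lemma \ref{nets} in $M'$ to $V_L$. We get a support $S\subseteq E'$ with $m\geq k$ blocks. Blocks and base lines refer to these unless otherwise stated.

{\em Step 1: $Q_a$ contains a block, and $S\subseteq Q_L$.}
By Lemma \ref{cells}(iii), some $w_0\in V_L$ has sums $1$ and $-1$ on two cells in $Q_a$, and $0$ on the other cells. Then $w_0\in V_{L-a}$. Let $w\in V$ agree with $w_0$ on $Q_a$ and vanish on the rest of $E'$. For $b\notin L$ we have $x_b(w)=(x_b\one_{Q_a})(w_0)$. This is zero, since $x_b\one_{Q_a}$ is a combination of the $x_g$ with $g\in ab$, and these vanish on $V_{L-a}$. So $w$ is a nonzero vector of $V_L$. Its support is a union of blocks inside $Q_a$.

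Suppose $s\in S-Q_L$. The lines joining $s$ to the support of $w$ are base lines, so $w$ sums to zero on each. By Lemma \ref{cells}(iv), each meets only one cell. Then $w$ sums to zero on every cell, a contradiction.

{\em Step 2: if $b\in L$ and $Q_b$ contains a block, then $T=S-Q_b$ is nonempty and lies in one block.}
It is nonempty because $x_b$ is nonzero on $V_L$. Suppose it meets two blocks. Every base line meets $Q_b$. So by (\ref{commute}), an element of $Z(x_b)$ has equal values at points of $T$ in different blocks, and hence is constant on $T$.

Let $L'$ be a base line meeting $T$, and consider $W=V'_{L'}$ in the coordinates of $M$. Its support contains $b$. The support is not contained in $L$, for otherwise $W\subseteq V_L$ and $\dim W\geq m-1\geq k-1$, making $L$ common. By Lemma \ref{nets}(iv), $W$ has a base line $L_1\ne L$ through $b$. Then $x_{L_1}$ is constant on $L'$. It is also constant on $Q_b$ and on $T$, and $L'$ meets both. So $x_{L_1}$ is constant on $S$ and vanishes on $V_L$. This is impossible, since it agrees with $x_b$ on $V_L$.

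{\em Step 3: each cell contains exactly one block.}
Let $T=S-Q_a$ lie in the block $S_1$. A base line through a point of $T$ meets two cells. By Lemma \ref{cells}(iv) it has at most $k$ points, and it meets all $m\geq k$ blocks. So $m=k$, and the line has exactly one point in each block and in each cell. Only one of its points is outside $Q_a$, so $Q_a$ consists of $k-1$ cells.

Suppose $v\in S_1-T$. A base line through $v$ then misses $T$, and so has at least $k$ points in $Q_a$. By Lemma \ref{cells}(iv) it meets only one cell. Hence all of $S-S_1$ lies in the cell of $v$, contrary to the previous paragraph. So $T=S_1$, and every base line meets each cell once. Points in different blocks therefore lie in different cells. There are $k$ blocks and $k$ cells, so Step 3 follows.

Now every $Q_b$ with $b\in L$ contains a block, and Step 2 shows that it omits exactly one cell $X_b$. These cells are distinct because the $Q_b$ are. Evaluating $x_L$ on $X_b$ gives $\gamma_L=\sum_{g\in L-b}\lambda_g$, which proves the statement about the $\lambda_b$. Finally, if $p\in X_b$, then by Lemma \ref{nets}(i) the functional $y_p$ on $V_L$ is a multiple of $w\mapsto w(X_b)=-x_b(w)/\lambda_b$. If $p\notin Q_L$, then $p\notin S$.
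\end{proof}

\section{The isomorphisms}

We prove Theorem \ref{isos} by separating two cases, according to whether a special line exists. In both we use the formula
\begin{equation}\label{formula}
\phi(e_p-e_q)=\sum_{a\in E}\bigl(x_a(p)-x_a(q)\bigr)e_a.
\end{equation}
The first case needs the fact that a Cremona map cannot change the matroid. To allow induction, we state it for matroids with parallel elements.

\begin{lemma}\label{cremona}
Let $M_1,M_2$ be loopless matroids on $E$, and let $D\subseteq E$. Suppose each $g\in D$ is given $g^+,g^-\in E-D$, possibly equal, such that in each matroid $\{g,g^+,g^-\}$ is a three-element circuit or has rank one. If the involution $\sigma$ of {\rm(\ref{sigma})} carries $J(M_1)$ onto $J(M_2)$, then $M_1=M_2$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. The parallel classes $[a]$ of $M_2$ form a basis of $A^1(M_2)$. In this basis $\sigma e_a$ is either $[a]$, or $[a^+]+[a^-]-[a]$ with three distinct classes. Either way it determines $[a]$. So elements parallel in $M_1$ are parallel in $M_2$, and conversely by symmetry.

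Suppose $a$ and $b$ are parallel. If one of them is in $D$, let it be $b$. Otherwise replace $b$ by $a$ wherever it occurs as some $g^\pm$. This changes $\sigma$ only modulo $e_a-e_b$, which lies in both ideals. Now $\sigma$ preserves $\La(E-b)$, so $M_1\setminus b=M_2\setminus b$ by induction, and $M_1=M_2$.

Suppose both matroids are simple. For $g\in D$ we have $\iota_{x_g}\sigma=-\sigma\iota_{x_g}$. By (\ref{residue}), $\sigma$ carries $J(M_1/g)$ onto $J(M_2/g)$, and these contractions satisfy the hypothesis with $D-g$. So $M_1/g=M_2/g$, and the same sets containing $g$ are dependent in both matroids. For $X\subseteq E-D$ we have $\sigma\omega_X=\omega_X$, so the same is true of these sets.
\end{proof}

\begin{proposition}\label{caseone}
If no line is special, then $\phi$ is as in Theorem {\rm\ref{isos}(i)}.
\end{proposition}

\begin{proof}
Let $B=\{a:|Q_a|\geq2\}$. By Lemmas \ref{span} and \ref{common}(ii), each $a\in B$ is split by at least two lines, and these are common. By Lemma \ref{common}(i), $\gamma_L=\lambda_a$ for every long line $L$ through $a$. Evaluate $x_E=x_a+\sum_{L\ni a}(x_L-x_a)$ at a point of $Q_a$, using (\ref{short}) for the lines that are not long. The result is
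$$c=\lambda_a=\gamma_L\qquad(a\in B,\ L\text{ a long line through }a).$$
If $B=\emptyset$, the $Q_a$ are the points of $E'$ and all $\lambda_a$ equal $c$. So $c\neq0$ in any case.

For $g\notin B$ write $Q_g=\{g'\}$, and let $B'$ consist of the remaining points of $E'$. Then $|B'|=|B|$. Since $x_E=c$, each point of $B'$ lies in exactly one $Q_a$, and $a\in B$. The functions $x_a$ separate the points of $E'$, so this is a bijection $B'\to B$. Write its inverse as $a\mapsto a'$.

For $g\notin B$ put $B_g=\{a\in B:g'\in Q_a\}$. Evaluating $x_E$ at $g'$ gives $\lambda_g=c(1-|B_g|)$, so $|B_g|\ne1$. Let $a,b\in B_g$ be distinct. The line $L=ab$ is long by (\ref{short}), and $x_L(g')=c$. The points of $L\cap B_g$ contribute $c|L\cap B_g|\neq c$ to this value, so $g\in L$. Moreover,
$$c\,\one_{\{a'\}}=x_a+\sum_{h\,:\,a\in B_h}\frac{x_h}{|B_h|-1}.$$
So $c\,y_{a'}$, read on $E$, has the values $1$, $0$ and $1/(|B_g|-1)$ at $a$, $b$ and $g$. Corollary \ref{twovalues} forces $|B_g|=2$.

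Let $D$ be the set of $g\notin B$ with $B_g\ne\emptyset$, and write $B_g=\{g^+,g^-\}$. Then $\lambda_g=-c$ on $D$, and $\lambda_a=c$ elsewhere. Identify $E'$ with $E$ by $a'\mapsto a$. By (\ref{formula}), $\phi=c\sigma$ on $V'$. Each $\{g,g^+,g^-\}$ is a circuit of $M$. It is also a circuit of $M'$, since $\sigma$ changes its boundary only by a sign. Lemma \ref{cremona} gives $M'=M$.
\end{proof}

We turn to the second case.

\begin{lemma}\label{duality}
Let $\Pi$ be a finite projective space of dimension at least two. Then $\delta$ is invertible, and it carries $J^2(\Pi^*)$ onto $J^2(\Pi)$. On vectors with sum zero, $\delta^{T}\delta$ is multiplication by an integer $\nu\geq2$.
\end{lemma}

\begin{proof}
We have $\nu=|H_p|-|H_p\cap H_q|$ for $p\ne q$, and invertibility follows. Consider a pencil of hyperplanes with axis $Y$, and the span $W$ of the differences of their indicator vectors. On a line missing $Y$, every vector of $W$ has sum zero. On a line meeting $Y$, the restriction of $W$ has dimension at most one. Hence $\La^2W\subseteq\bigoplus_L\La^2V_L=J^2(\Pi)$. Finally, $J^2(\Pi)$ and $J^2(\Pi^*)$ have the same dimension.
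\end{proof}

We use the Dembowski-Wagner theorem \cite{DW} in the following form. Consider a symmetric design in which any two points lie in a block and every block omits at least two points. Define the line through two points as the intersection of the blocks containing them. If every line meets every block, then the design consists of the points and hyperplanes of a finite projective space of dimension at least two.

\begin{proposition}\label{casetwo}
If some line is special, then $\phi$ is as in Theorem {\rm\ref{isos}(ii)}.
\end{proposition}

\begin{proof}
Let $a$ lie on a special line $L$. Since $\gamma_L\ne\lambda_a$, Lemma \ref{common}(i) shows that no line through $a$ is common. So every line splitting $a$ is special. Take $p\in Q_a$. By Lemma \ref{span} we can write $\one_{\{p\}}=\sum_bh(b)x_b$, where $h$ is supported on the special lines through $a$. On these lines $\lambda_b=\lambda_a$ and $|Q_b|\geq2$. The function $h$ represents $y_p$ on $E$, so it takes two values. If one of them were zero, $\one_{\{p\}}$ would be a multiple of a sum of indicator functions of such sets $Q_b$, which is impossible. Hence every line through $a$ is special. Repeating this at each point, we see that all lines are special and that all $\lambda_b$ have one value $\lambda$.

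For $p\in E'$ put $H_p=\{a:p\notin Q_a\}$. These sets have equal size, because $x_E$ is constant. By Proposition \ref{special}, each line $L$ either lies in $H_p$, and then $y_p$ is constant on $L$, or meets $H_p$ in one point $b$, and then $y_p$ is constant on $L-b$. So $y_p$ is constant on $H_p$ and on $E-H_p$, and it is a nonzero multiple of $x_{H_p}$ in $N$. It follows that $x_{H_p}(q)=\lambda|H_p-H_q|$ is nonzero and independent of $q\ne p$. Thus the $|E|$ sets $H_p$ have constant pairwise intersections, and they form a symmetric design.

Every line of $M$ lies in a block, since $Q_L\ne E'$. Every block omits at least two points, since all lines are long. The line of the design through $a$ and $b$ contains $ab$, so it meets every block. The design is therefore a projective space $\Pi$. No proper subset of a line of $\Pi$ meets every hyperplane, so $M$ and $\Pi$ have the same lines. By (\ref{formula}), $\phi=-\lambda\delta$ on $V'$. By Lemma \ref{duality}, $J^2(M')=J^2(\Pi^*)$, so $M'$ and $\Pi^*$ have the same lines. In particular, flats of $M$ and $M'$ are subspaces.

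It remains to show that both matroids are truncations. The set $P_a=E'-Q_a$ is a hyperplane of $\Pi^*$. We have $V_{E-a}=V'_{P_a}\oplus V'_{Q_a}$, and $V'_{Q_a}\subseteq J(M/a)$ by Lemma \ref{side}. Let $p\in Q_a$. If $X\subseteq P_a$ and $X+p$ is dependent in $M'$, then $\lambda\omega_X=\pm\iota_{x_a}\omega_{X+p}\in J(M/a)$. So there is a surjection
$$\Ab\bigl((M'/p)|P_a\bigr)\longrightarrow\Ab(M/a).$$
Here $(M'/p)|P_a$ is a simplification of $M'/p$, so $\dim\Ab(M'/p)\geq\dim\Ab(M/a)$. The situation is now symmetric in $M$ and $M'$, so the reverse inequality also holds, and the surjection is an isomorphism. Hence $J((M'/p)|P_a)=J(M/a)\cap\La V'_{P_a}$. In particular, $(M'/p)|P_a$ does not depend on $p\in Q_a$.

Let $C$ be a circuit of $M'$ that is independent in $\Pi^*$, and let $p\in C$. Choose $a$ with $C-p\subseteq P_a$ and $p\notin P_a$. By the last paragraph, the closure of $C-p$ contains all of $Q_a$, so $C$ is spanning. Thus $M'$ is a truncation of $\Pi^*$, and likewise $M$ is a truncation of $\Pi$. The ranks agree, since the rank is the top degree of the $OS$ algebra.
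\end{proof}

Corollary \ref{twovalues} and Propositions \ref{caseone} and \ref{casetwo} together prove Theorem \ref{isos}.

\section{Concluding remarks}

\begin{proofof}{Theorem \ref{main}}
A finite projective space of dimension at least three is isomorphic to its dual. So Theorem \ref{isos} gives the necessity in (i). For a plane, $J$ is generated by $J^2$ and $\La^3V$, so Lemma \ref{duality} gives the sufficiency.

For (ii), an integral isomorphism gives one over $\Q$, and we show that it cannot be of the second type in Theorem \ref{isos}. If it were $t\delta$ on $V'$, its inverse would be $(t\nu)^{-1}\delta^T$ on $V$. Both $\delta$ and $\delta^T$ send a difference of two basis vectors to a vector with an entry $1$. So $t$ and $(t\nu)^{-1}$ would both be integers, although $\nu\geq2$.
\end{proofof}

Corollary \ref{homotopy} follows, because the integral cohomology ring of the complement is the $OS$ algebra over $\Z$ \cite{OT}. Projective planes of equal order have equal Tutte polynomials. So $A(M)$ determines the Tutte polynomial of every well connected matroid, in contrast with the examples of \cite{EF}.

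We now justify the examples named in the introduction.

\begin{proposition}
The following simple matroids are well connected:
\begin{enumerate}
\item those of rank at least three in which every line is long;
\item Dowling geometries of rank at least three, which include the matroids of the reflection arrangements of types $A$ and $B$;
\item vertically $4$-connected binary matroids of rank at least four.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), condition (W2) is clear. For (W1), two points collinear with $a$ can both be joined to a point off their line.

In (ii), the points are joints $b_i$ and further points on the long lines $b_ib_j$, which we call edges. The joints outside a line $L$ are pairwise on long lines, and each edge outside $L$ is on a long line with such a joint. This gives (W2). For (W1), the lines $b_ib_j$ missing $a$ connect all joints other than $a$, together with the edges on those lines. Each remaining edge lies with one of those edges on a three-point line of edges that misses $a$.

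In (iii), $M$ and all $\si(M/a)$ are $3$-connected. So it suffices to prove (W1) for a $3$-connected binary matroid $M$. Call a cycle of $M/a$ even if it is a cycle of $M\setminus a$, and odd otherwise. The even circuits of $M/a$ are the circuits of $M$ whose closure misses $a$, and they form a linear subclass. Tutte's path theorem \cite{Tu} says that in a connected matroid, any two circuits outside a linear subclass are joined by a sequence of circuits outside it, in which consecutive terms have a connected union of nullity two. Here the sum of two consecutive odd circuits is an even circuit. So the even circuits span the cycle space of $M\setminus a$. Since $M\setminus a$ is connected, they connect $E-a$.
\end{proof}

The next example shows that (W1) alone is not enough. It adapts Whitney's twist, whose version for hypergraphs is studied in \cite{VW}.

\begin{example}\label{twist}
Take two copies of the non-Fano matroid. In each, choose collinear points $a$ and $b$ lying on three and on two long lines respectively. Identify the two pairs $\{a,b\}$, and merge the two lines $ab$ into a four-point line. Keep the other long lines, and add no new ones. The two possible identifications give two matroids of rank three on twelve points, and both satisfy (W1). In one, the identified points lie on five and three long lines; in the other, each lies on four. So the matroids are not isomorphic.

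Define a map by $e_g\mapsto e_a+e_b-e_g$ for the five other points of the second copy, fixing the remaining generators. For long lines $L$, it carries the spaces $V_L$ of one matroid to those of the other. It is therefore an isomorphism of the $OS$ algebras over $\Z$.
\end{example}

We have not classified the $OS$ algebras of matroids that fail to be well connected. For these, Theorem \ref{finite} only reduces the problem to a finite search. Relabelings, Cremona maps and twists do share one feature: they send a spanning set of differences $e_p-e_q$ to differences. We expect projective duality to be the only other possibility.

\begin{conjecture}
In Proposition {\rm\ref{normal}} the isomorphism can be chosen so that, on each summand, either it is a projective duality, or there is a basis of differences $e_p-e_q$ that it sends to differences $e_a-e_b$.
\end{conjecture}

\end{document}
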